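\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}

\title{Heavy sets of interval exchanges and the Kontsevich--Zorich spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take almost any interval exchange of genus at least two, and any mean-zero function of bounded variation whose ergodic sums deviate like $N^{\lambda}$ with $\lambda>0$. We prove that the set of points whose sums never become negative has Hausdorff and box dimension exactly $\lambda$. Thus every positive Kontsevich--Zorich exponent below the top one is the dimension of a heavy set. On every translation surface of genus at least two, in almost every direction, the same Hausdorff dimension is obtained for the set of points whose sums tend to $+\infty$, and for the strictly heavy set of a step function.
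\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an exchange of finitely many subintervals of an interval $I$. Let $f:I\to\R$ have bounded variation and mean zero, and put $S_nf=\sum_{i=0}^{n-1}f\circ T^i$. Our subject is the size of the sets
\begin{align*}
H(f)&=\{x: S_nf(x)\ge 0 \text{ for all } n\ge1\},\\
H^*(f)&=\{x: S_nf(x)> 0 \text{ for all } n\ge1\},\\
E(f)&=\{x: S_nf(x)\to+\infty\},
\end{align*}
called the \emph{heavy}, \emph{strictly heavy} and \emph{escaping} sets. The answer is given by the \emph{deviation exponent}
\[
\lambda(f)=\lim_{N\to\infty}\frac{\log\bigl(1+\max_{n\le N}\|S_nf\|_\infty\bigr)}{\log N}.
\]

The study of heavy points goes back to an existence lemma of Peres \cite{Pe}. For almost every circle rotation and $f=\mathbf 1_{[0,1/2]}-\mathbf 1_{(1/2,1)}$, Ralston \cite{Ra} proved that $H^*(f)$ is one point, while $H(f)$ has a constant Hausdorff dimension in $(0,1)$. Peres and Ralston \cite{PR} gave upper bounds for Minkowski dimensions over toral rotations, and one-sided bounds along the orbit of zero are studied in \cite{DS,BR,YZ}. Over a typical circle rotation $\lambda(f)=0$. In higher genus the sums grow like powers, given by the Kontsevich--Zorich exponents $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_g\ge0$ \cite{Zo,Fo,Bu,DHL}. The closest earlier result in that setting is due to Marmi, Moussa and Yoccoz \cite{MMY2}, following the self-similar case \cite{BHM}. For almost every $T$ and a typical step function they construct one orbit whose sums diverge with a fixed sign in both time directions. We know of no earlier computation of the dimension of a heavy set in higher genus.

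We call $T$ \emph{generic} if it is a first return map of the vertical flow on a translation surface of genus $g\ge2$ which is Birkhoff and Oseledets generic for an affine invariant submanifold $\cM$. The precise definition is in \S\ref{sec:ren}. It covers almost every interval exchange of genus at least two. By Chaika and Eskin \cite{CE}, it also covers almost every direction on \emph{every} surface of genus at least two. For generic $T$ the limit $\lambda(f)$ exists and lies in $\{\lambda_2,\dots,\lambda_g,0\}$. A \emph{step function} is a function constant on each exchanged interval. We set $\dim_H\emptyset=0$.

\begin{theorem}\label{thm:escape}
Let $T$ be generic, and let $f$ have bounded variation and mean zero. Then
\[
\dim_H E(f)=\lambda(f).
\]
For $0\le\beta<\lambda(f)$, the set on which $n^{-\beta}S_nf\to+\infty$ has the same dimension. Moreover $\dim_H H(f)\ge\dim_H H^*(f)\ge\lambda(f)$.
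\end{theorem}

\begin{theorem}\label{thm:strict}
If $T$ is generic and $f$ is a step function of mean zero, then
\[
\dim_H H^*(f)=\lambda(f).
\]
\end{theorem}

The heavy set is sensitive to exact ties between partial sums; these produce the positive dimension in \cite{Ra}. When $\lambda(f)>0$, the following condition makes ties negligible.
\begin{itemize}
\item[(Q)] Some surface in $\cM$ has $2g$ absolute periods that are linearly independent over $\mathbb Q$.
\end{itemize}
Every component of a stratum satisfies (Q).

\begin{theorem}\label{thm:heavy}
Let $T$ be generic and assume {\rm(Q)}. Let $f$ have bounded variation and mean zero, with $\lambda=\lambda(f)>0$. Then $H(f)$ and $H^*(f)$ have Hausdorff and box dimension $\lambda$. For $0\le\beta<\lambda$, the set on which $\inf_{n\ge1} n^{-\beta}S_nf>-\infty$ also has Hausdorff dimension $\lambda$. Finally,
\[
\bigl|\{x: S_nf(x)\ge0 \text{ for } 1\le n\le N\}\bigr|=N^{\lambda-1+o(1)}.
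\]
\end{theorem}

For components of strata $\lambda_g>0$ \cite{Fo}, and Proposition \ref{prop:bv} below realizes each exponent by a step function. This gives the following.

\begin{maincor}
Fix an irreducible permutation of genus $g\ge2$. For almost every choice of lengths, $\dim_H H(f)=\lambda(f)$ simultaneously for all mean-zero $f$ of bounded variation with $\lambda(f)>0$. Each of $\lambda_2,\dots,\lambda_g$ occurs as such a dimension. The value $\lambda_2$ occurs for all mean-zero step functions outside a proper subspace.
\end{maincor}

These statements are deterministic counterparts of two facts about fractional Brownian motion of index $\lambda$. Its persistence exponent is $1-\lambda$ \cite{Mo}, and its record set has dimension $\lambda$ \cite{BCSW}. Theorem \ref{thm:heavy} says nothing about $\lambda(f)=0$, and we do not know whether (Q) can be removed from it.

The proofs cut the range of the partial sums into ladder intervals, as in the fluctuation theory of random walks. Their lengths depend on the minima of the sums, which are hard to control; in \cite{MMY2} extrema are studied through limit shapes. We avoid this by comparing only two passages through the \emph{same} tower. Their minima differ by the value of a cohomology class on an integer cycle, and Proposition \ref{prop:res} determines the size of such values at almost all scales. The last section contains examples.

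\section{Renormalization}\label{sec:ren}

\subsection*{Generic surfaces}
We refer to \cite{Yo} for background. Let $Y$ be a translation surface of area one and genus $g\ge2$. Let $\Sigma$ be a finite set containing its cone points, and put $g_t=\operatorname{diag}(e^t,e^{-t})$. Let $\cM\ni Y$ be an affine invariant submanifold \cite{EMM}, with exponents $\lambda_1\ge\dots\ge\lambda_{2g}$ on absolute cohomology. These are symmetric about $0$, and $1=\lambda_1>\lambda_2$ \cite{Fo}. We identify (co)homology groups along $\{g_tY\}$ by parallel transport.

The surface $Y$ is \emph{generic} for $\cM$ if two conditions hold. First, $\{g_tY\}_{t\ge0}$ equidistributes for the affine measure of $\cM$. Second, $H^1(Y,\R)$ has a basis $e_1,\dots,e_{2g}$ such that
\begin{equation}\label{eq:os}
\Bigl\|\sum c_ie_i\Bigr\|_{g_tY}=e^{o(t)}\max_i|c_i|e^{\lambda_it}\qquad\text{uniformly in }(c_i).
\end{equation}
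Here the norm is any continuous norm on the Hodge bundle, and $t\to\infty$ through the visits to any compact set.

If $\Sigma$ is the set of cone points of $X$, then almost every rotation of $X$ is generic for $\overline{\SL X}$ \cite[Theorems 1.1 and 1.2]{CE}. By the theorems of Birkhoff and Oseledets, almost every surface in a component of a stratum, with marked points allowed, is generic for that component. The vertical flow of a generic surface has no saddle connection and is uniquely ergodic \cite{Ma}.

Consider a horizontal segment which starts at a point of $\Sigma$, goes to the right, and has no point of $\Sigma$ in its interior. It is \emph{admissible} if its right endpoint is joined to $\Sigma$ by a vertical segment missing its interior. The first return map to an admissible segment exchanges $d=2g+|\Sigma|-1$ intervals. A \emph{generic} $T$ is such a map on a generic surface. Veech's zippered rectangles \cite{Ve} and Fubini's theorem show that almost every interval exchange of genus at least two is generic for a component of a stratum. From now on $Y$, $I$ and $T$ are fixed.

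Separating the sheets of $\cM$ at its self-crossings and passing to a finite cover, we obtain a connected manifold $\cN$. It has an action of $\SL$, an affine probability measure $\mu$, and a proper finite-to-one map onto $\cM$. We choose the cover so that $\cN$ carries a family of surfaces $Z$ with labelled points $\Sigma$, and so that the monodromy group of the local system $H_1(Z\setminus\Sigma,\R)$ has connected Zariski closure. The last property has this consequence:
\begin{equation}\label{eq:zar}
\text{a subspace with finite monodromy orbit is monodromy invariant.}
\end{equation}
We lift $Y$ to $\cN$.

\begin{lemma}\label{lem:hopf}
Let $\cC\to\cN$ be a covering with countable fibres, not necessarily connected. Let $\nu$ be a finite measure on $\cC$, invariant under the lifted flow, whose projection is absolutely continuous with respect to $\mu$. Then on each component $\nu$ is a constant multiple of the lift of $\mu$. In particular, $\nu$ is carried by the components of finite degree.
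\end{lemma}

\begin{proof}
This is Hopf's argument. We use the hyperbolicity of $g_t$ in the following form (\cite{Fo}, \cite[\S\S4--5]{AG}). In period coordinates the cone over $\cN$ is locally an open subset of $F\oplus iF$, for a real vector space $F$, and $\mu$ is induced by Lebesgue measure. For almost every pair of nearby surfaces of area one with the same real part, the length of the $g_t$-image of the segment joining them tends to $0$ as $t\to+\infty$. The same holds for imaginary parts as $t\to-\infty$. These properties pass to $\cC$.

Let $\Pi$ be the orthogonal projection of $L^2(\cC)$ onto the flow-invariant functions, and let $\varphi\in C_c(\cC)$. The forward and backward time averages of $\varphi$ both equal $\Pi\varphi$ almost everywhere. Extend them to the cone as scale-invariant functions. Take two points of a chart with the same real part. After normalizing their areas and moving one along its flow line, we get two surfaces of area one with the same real part. So, up to null sets, the forward average depends only on the real part. Likewise the backward average depends only on the imaginary part. By Fubini's theorem $\Pi\varphi$ is almost everywhere constant on each component.

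Since $C_c(\cC)$ is dense, every invariant $L^2$ function has this property. The fibres are countable, so $\nu$ has a density with respect to the lift of $\mu$. The square root of this density is an invariant $L^2$ function.
\end{proof}

\begin{corollary}\label{cor:equi}
The measures $\frac1N\sum_{t=0}^{N-1}\delta_{g_tY}$ converge to $\mu$.
\end{corollary}

\begin{proof}
They are tight, because $\cN\to\cM$ is proper. If $\nu$ is a limit point, then $\int_0^1(g_s)_*\nu\,ds$ is flow invariant and projects to the affine measure of $\cM$. It is therefore absolutely continuous, and equals $\mu$ by Lemma \ref{lem:hopf}. By Moore's ergodicity theorem $\mu$ is ergodic for $g_1$, hence extremal among the $g_1$-invariant probability measures. So $(g_s)_*\nu=\mu$ for almost every $s$, and $\nu=\mu$.
\end{proof}

\subsection*{Towers}
Call $\cT\subset\mathbb N$ \emph{nearly syndetic} if the upper density of
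\[
\{k:[k,k+M]\cap\cT=\emptyset\}
\]
tends to $0$ as $M\to\infty$. This property survives the removal of a set of density zero. It implies that $t'-t=o(t)$ for consecutive elements $t<t'$ of $\cT$.

Put $V=H_1(Y\setminus\Sigma,\R)$. Let $I_t\subset I$ be an admissible segment with the same left endpoint as $I$. Let $I_{t,1},\dots,I_{t,d}$ be the intervals exchanged by its first return map, and let $h_{t,a}$ be their return times under $T$. The \emph{floors} $T^iI_{t,a}$, $0\le i<h_{t,a}$, form the \emph{tower} of \emph{level} $t$ and \emph{type} $a$. The floors of all $d$ towers partition $I$.

Closing up the first return trajectories along $I_t$ gives a $\Z$-basis $\gamma_{t,1},\dots,\gamma_{t,d}$ of $H_1(Y\setminus\Sigma,\Z)$. The same construction on $I$ identifies the step functions with $V^*$. A step function $v$ is constant on each floor, and $v(\gamma_{t,a})$ is its sum along the tower. If $I_t\subset I_s$, each tower of level $t$ is a concatenation of complete passages through towers of level $s$, and $\gamma_{t,a}$ is the sum of the corresponding cycles $\gamma_{s,b}$. These are standard properties of Rauzy--Veech induction \cite{Ve,Yo}.

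\begin{proposition}\label{prop:towers}
There are a nearly syndetic set $\cT$, a closed ball $\cU\subset\cN$, a constant $C\ge1$, and admissible segments $I_t\subset I$ decreasing with $t\in\cT$, such that:
\begin{enumerate}
\item $C^{-1}e^{-t}\le|I_{t,a}|\le Ce^{-t}$ and $C^{-1}e^t\le h_{t,a}\le Ce^t$;
\item for $s<t$, a tower of level $t$ consists of at most $Ce^{t-s}$ passages of level $s$;
\item $g_tY\in\cU$, and $(\gamma_{t,a})_a$ is the value at $g_tY$ of one of finitely many flat frames over $\cU$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $Z_0\in\cN$ with no horizontal or vertical saddle connection. Choose an admissible segment on each of its finitely many rightward separatrices. The resulting decompositions into zippered rectangles persist on a small closed ball $\cU$ about $Z_0$, with widths and heights bounded above and below.

Let $\cT$ be the set of positive integers $t$ for which $g_tY$ is in the interior of $\cU$. The closed set of surfaces which avoid that interior at times $0,\dots,M$ has measure tending to $0$ as $M\to\infty$. So $\cT$ is nearly syndetic, by Corollary \ref{cor:equi}.

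For $t\in\cT$, take the chosen segment of $g_tY$ on the separatrix carrying $I$, and pull it back to $Y$. This is $I_t$. Statements (1) and (3) follow, and (2) follows from (1) after enlarging $C$. To make the segments nested, discard the small $t$ and thin $\cT$ greedily until its gaps exceed a suitable constant. The result is still nearly syndetic.
\end{proof}

From now on all levels belong to $\cT$. For $v\in V^*$ put
\[
\|v\|_t=\max_a|v(\gamma_{t,a})|.
\]
By (3), this is uniformly comparable to any continuous norm at $g_tY$. By (2), $\|v\|_{t'}\le e^{o(t)}\|v\|_t$ for consecutive levels $t<t'$.

\subsection*{Deviations}
The results of this subsection are essentially known \cite{Zo,MMY1,Bu,DHL}. We prove the versions that we need. Call a basis $(e_i)$ of a subspace of $V^*$ \emph{regular}, with exponents $\chi_i$, if
\[
\Bigl\|\sum c_ie_i\Bigr\|_t=e^{o(t)}\max_i|c_i|e^{\chi_it}\qquad\text{uniformly in }(c_i).
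\]

\begin{lemma}\label{lem:shadow}
Suppose that $F\subset V^*$ has a regular basis. Suppose that $u_t\in F$ satisfy $\|u_{t'}-u_t\|_{t'}\le e^{o(t)}$ for consecutive levels $t<t'$. Then some $u\in F$ satisfies $\|u-u_t\|_t\le e^{o(t)}$.
\end{lemma}

\begin{proof}
The $i$-th coordinate of $u_{t'}-u_t$ is at most $e^{-\chi_it+o(t)}$ in absolute value. If $\chi_i>0$, let the $i$-th coordinate of $u$ be the limit of that of $u_t$. Otherwise let it be $0$. In both cases, summing the increments bounds the $i$-th coordinate of $u-u_t$ by $e^{-\chi_it+o(t)}$.
\end{proof}

\begin{lemma}\label{lem:reg}
The basis in \eqref{eq:os} extends to a regular basis of $V^*$, in which the added vectors have exponent $0$. Denote its exponents by $\chi_1,\dots,\chi_d$. For every subspace $F\subset V^*$ and every $v\notin F$, the distance in the norm $\|\cdot\|_t$ satisfies
\[
\dist_t(v,F)=e^{\chi t+o(t)}\quad\text{for some }\chi\in\{\chi_1,\dots,\chi_d\}.
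\]
\end{lemma}

\begin{proof}
The subspace $H^1(Y,\R)\subset V^*$ is the annihilator of the span $P$ of the small loops around $\Sigma$. These loops have fixed coordinates in each of the finitely many frames. So $|v|_P|=O(\|v\|_t)$, and each $w\in P^*$ has extensions $w_t\in V^*$ with $\|w_t\|_t=O(1)$.

Fix one extension $\bar w$ and apply Lemma \ref{lem:shadow} to $w_t-\bar w\in H^1(Y,\R)$. This gives an extension of $w$ whose norm is at most $e^{o(t)}$. Add such extensions of a basis of $P^*$ to the basis in \eqref{eq:os}. The upper bound required for regularity is clear. For the lower bound, the new coordinates of $v$ are $O(\|v\|_t)$. The component of $v$ in $H^1(Y,\R)$ therefore has norm at most $e^{o(t)}\|v\|_t$, and \eqref{eq:os} applies to it.

Now order the basis by decreasing exponent. Adding to each vector a combination of later ones preserves regularity. By Gaussian elimination we can do this so that $F$ is spanned by part of the basis. Then $\dist_t(v,F)=e^{o(t)}\max_{e_i\notin F}|c_i|e^{\chi_it}$, where the $c_i$ are the coordinates of $v$.
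\end{proof}

For $v\neq0$ define $\chi(v)$ by $\|v\|_t=e^{\chi(v)t+o(t)}$, and put $\chi(0)=-\infty$.

\begin{proposition}\label{prop:bv}
For a step function $v$, the limit $\lambda(v)$ exists and equals $\max(\chi(v),0)$. If $\chi(v)<0$, the sums of $v$ are bounded. A step function has mean zero exactly when $\chi(v)<1$.

For every $f$ of bounded variation and mean zero there is $v\in H^1(Y,\R)$, of mean zero, with
\[
\|S_n(f-v)\|_\infty\le n^{o(1)}.
\]
In particular $\lambda(f)=\lambda(v)\in\{\lambda_2,\dots,\lambda_g,0\}$.
\end{proposition}

\begin{proof}
An orbit segment of length $n$ splits into $O(1)$ single iterates and, for each level $t\le\log(Cn)$, at most $2Ce^{t'-t}=e^{o(t)}$ complete passages of level $t$. Here $t'$ is the next level. Hence, if all sums of a bounded function along passages of level $t$ are at most $e^{\chi t+o(t)}$ in absolute value, its Birkhoff sums are at most $n^{\chi+o(1)}$ when $\chi\ge0$, and are bounded when $\chi<0$. Conversely, $\max_{n\le Ce^t}\|S_nv\|_\infty\ge\|v\|_t$. This proves the first two assertions. The classes with $\chi(v)<1$ form a hyperplane and have sublinear sums, so they are exactly the classes of mean zero.

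Given $f$, choose points $x_{t,a}\in I_{t,a}$ and define $u_t\in V^*$ by $u_t(\gamma_{t,a})=S_{h_{t,a}}f(x_{t,a})$. The floors of a tower are disjoint intervals, so moving $x_{t,a}$ within $I_{t,a}$ changes this sum by at most $\Var f$. Thus
\[
\|u_{t'}-u_t\|_{t'}\le Ce^{t'-t}\Var f=e^{o(t)}.
\]
Lemma \ref{lem:shadow} gives $v\in V^*$ with $\|v-u_t\|_t\le e^{o(t)}$. Subtracting a combination of the added basis vectors, we may take $v\in H^1(Y,\R)$. The sums of $f-v$ along passages of level $t$ are at most $e^{o(t)}$, which gives the estimate. The estimate forces $v$ to have mean zero.
\end{proof}

\section{Structure of the Partial Sums}\label{sec:structure}

\subsection*{Values on short cycles}
For a nonzero vector $\bn\in\Z_{\ge0}^d$ put $\gamma_t(\bn)=\sum_an_a\gamma_{t,a}$. A priori $v(\gamma_t(\bn))$ could have any size up to a constant times $\|v\|_t$. The next result says that only finitely many exponential rates occur.

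\begin{proposition}\label{prop:res}
Let $v\in V^*$. After a set of density zero is removed from $\cT$, the following holds for each fixed $\bn$ as $t\to\infty$ in $\cT$. Either $v(\gamma_t(\bn))=0$, or
\[
|v(\gamma_t(\bn))|=e^{\chi t+o(t)}\quad\text{with }\chi\in\{\chi_1,\dots,\chi_d\},\quad\chi\le\chi(v),
\]
where $\chi$ may depend on $\bn$ and $t$.

If {\rm(Q)} holds and $0\ne v\in H^1(Y,\R)$, then for all large $t$ the second alternative holds with $\chi=\chi(v)$.
\end{proposition}

\begin{proof}
Fix $\bn$ and one of the flat frames. Let $\cT'$ be the set of levels at which this frame is used. We may assume that $\cT'$ is infinite. For $t\in\cT'$, the cycle $\gamma_t(\bn)$ is the value at $g_tY$ of a fixed flat integer section $\gamma$ over $\cU$. Let $\Gamma$ be the flat subbundle of $H_1(Z\setminus\Sigma,\R)$ spanned by the monodromy orbit of $\gamma$. Its fibre at $Y$ contains $\gamma_t(\bn)$ for every $t\in\cT'$.

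If $v|_\Gamma=0$, the first alternative holds on $\cT'$. Suppose that $v|_\Gamma\neq0$. For $t\in\cT'$ the norm of $v|_\Gamma$ at $g_tY$ is comparable to $\dist_t(v,\Gamma^\perp)$. By Lemma \ref{lem:reg} this is $e^{\chi t+o(t)}$, for a fixed exponent $\chi\le\chi(v)$. In particular $|v(\gamma_t(\bn))|\le e^{\chi t+o(t)}$. We claim that for each $\sigma>0$ the set
\begin{equation}\label{eq:bad}
\{t\in\cT':|v(\gamma_t(\bn))|<e^{(\chi-\sigma)t}\}
\end{equation}
has density zero.

Suppose that it has positive upper density. Consider the empirical measures of the points $(g_tY,[v|_\Gamma])$, $t=0,1,2,\dots$, in the projective bundle $\mathbb P(\Gamma^*)$. Take a limit $\nu$ along a subsequence realizing that upper density. Then $\nu$ is $g_1$-invariant, and it projects to $\mu$ by Corollary \ref{cor:equi}. For every $\epsilon>0$, all large times in \eqref{eq:bad} give points of the compact set
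\[
K_\epsilon=\{(Z,[w]):Z\in\cU,\ |w(\gamma)|\le\epsilon\|w\|\}.
\]
So $\nu(K_\epsilon)$ is bounded below independently of $\epsilon$, and $\nu(K_0)>0$.

Let $\cC$ be the space of pairs $(Z,A)$, where $A$ is a rational subspace of $H_1(Z\setminus\Sigma,\R)$. It is a covering of $\cN$ with countable fibres. Let $A(w)\subset\Gamma_Z$ be the span of the integer vectors in $\ker w$. The Borel map $(Z,[w])\mapsto(Z,A(w))$ commutes with the flow. By Lemma \ref{lem:hopf}, the image of $\int_0^1(g_s)_*\nu\,ds$ is carried by the components of $\cC$ of finite degree. The flow preserves components, so the same holds for the image of $\nu$. By \eqref{eq:zar}, $A(w)$ is monodromy invariant for $\nu$-almost every $(Z,[w])$. But on $K_0$ we have $\gamma\in A(w)$, and invariance then gives $\Gamma_Z\subset\ker w$. This is impossible since $w\ne0$, and the claim follows.

As the frame, $\bn$ and rational $\sigma$ vary, we obtain countably many sets \eqref{eq:bad}. By the usual diagonal construction, one set of density zero contains all but finitely many elements of each. Removing it proves the first part.

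Now assume (Q). Let $\overline\Gamma$ be the image of $\Gamma$ in absolute homology; it is flat and rational. Let $c(Z)$ be the Poincar\'e dual of the real part of the holomorphic form of $Z$. By unique ergodicity, the lines spanned by $\gamma_t(\bn)$ in $H_1(Y,\R)$ converge to $\R c(Y)$. Since $\cT'$ is infinite, $c(Y)\in\overline\Gamma_Y$. The line $\R c$ is parallel along the flow, and the forward orbit of $Y$ is dense in $\cN$. Hence $c(Z)\in\overline\Gamma_Z$ for every $Z\in\cN$.

A suitable rotation $Z$ of the surface in (Q) has absolute periods whose real parts are rationally independent. For this $Z$, the class $c(Z)$ lies in no proper rational subspace. So $\overline\Gamma$ is all of absolute homology. For $v\in H^1(Y,\R)$, the norms of $v$ and of $v|_\Gamma$ are therefore comparable over $\cU$, and $\chi=\chi(v)$.
\end{proof}

\subsection*{Ladder intervals}
Fix a step function $v$ of mean zero, put $\lambda=\lambda(v)$, and reduce $\cT$ as in Proposition \ref{prop:res}. A tower $W$ of level $t$ and height $h$ determines a walk
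\[
y_i=S_iv(x),\qquad 0\le i\le h,
\]
which does not depend on the choice of $x$ in its base. By Proposition \ref{prop:bv},
\begin{equation}\label{eq:range}
\max_i|y_i|\le e^{(\lambda+o(1))t}.
\end{equation}

For $s\le t$, the passages of level $s$ that make up $W$ are its \emph{$s$-blocks}. If a block $B$ occupies the times $[p,q]$, put
\[
m(B)=\min_{p\le i\le q}y_i,\qquad m^+(B)=\min_{q\le i\le h}y_i,\qquad \Lambda(B)=[m(B),m^+(B)).
\]
The \emph{ladder interval} $\Lambda(B)$ is empty if $m^+(B)\le m(B)$. In particular $\Lambda(W)=[\min_i y_i,\,y_h)$. Ladder intervals of blocks are always taken relative to a specified ambient tower $W$.

Write $z_p=\min_{p\le i\le h}y_i$. Then $z_p$ is nondecreasing in $p$, and $\Lambda(B)=[z_p,z_q)$. Consequently:
\begin{itemize}
\item[(L1)] The ladder interval of a block is partitioned by the ladder intervals of its sub-blocks of any given level.
\end{itemize}
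Two blocks of the same level and type carry the same walk, up to an additive constant. Consequently:
\begin{itemize}
\item[(L2)] Let $B$ and $B'$ be $s$-blocks of the same type in one $s'$-block, with $B$ before $B'$. Then $m(B')-m(B)=v(\gamma_s(\bn))$, where $\bn\ne0$ and $\sum n_a\le Ce^{s'-s}$.
\end{itemize}
Here $\bn$ counts, by type, the blocks from $B$ up to but not including $B'$.

\begin{lemma}\label{lem:chain}
For each $\epsilon>0$ there is $L$ with the following property. Any levels $s<s'$, with $s'$ large, are joined by a chain of levels $s=t_0<\dots<t_r=s'$ such that $\prod_{i<r}\kappa_i\le e^{\epsilon s'}$, where
\[
\kappa_i=\begin{cases}2d+2&\text{if }t_{i+1}-t_i\le L\quad(\text{a short step}),\\ Ce^{t_{i+1}-t_i}&\text{otherwise}\quad(\text{a long step}).\end{cases}
\]
\end{lemma}

\begin{proof}
Take a large integer $M$ and put $L=4M$. Let $t_{i+1}$ be the least level which is at least $\min(t_i+M,s')$. Then $r\le s'/M+1$, so $(C(2d+2))^r\le e^{\epsilon s'/2}$. In a long step, at least half of the integers $k\in[t_i,t_{i+1})$ satisfy $[k,k+M]\cap\cT=\emptyset$. Since $\cT$ is nearly syndetic, the long steps have total length at most $\epsilon s'/2$.
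\end{proof}

Given a chain, the $t_i$-blocks inside a $t_{i+1}$-block are called its \emph{children}. At a long step there are at most $\kappa_i$ children. At short steps only finitely many vectors $\bn$ occur in (L2), so Proposition \ref{prop:res} applies to them uniformly.

When $\lambda>0$, fix $\delta\in(0,\lambda/2)$ such that no exponent $\chi_i$ lies in $[\lambda-2\delta,\lambda)$.

\begin{lemma}\label{lem:ladder}
Suppose that $\lambda>0$ and $0<\sigma<\delta/2$. Let $s<s'\le(1+\delta)s$ be large levels. Let $W$ be a tower of level $s'$, and let $J$ be an interval of length $w=e^{(\lambda-\sigma)s}$.
\begin{enumerate}
\item If $J\subset\Lambda(W)$, some $s$-block $B$ satisfies $|\Lambda(B)\cap J|\ge e^{(\lambda-2\sigma)s}$.
\item If {\rm(Q)} holds and $v\in H^1(Y,\R)$, then at most $e^{\sigma s}$ of the $s$-blocks $B$ satisfy both $m(B)\in J$ and $m^+(B)\ge m(B)-w$.
\end{enumerate}
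\end{lemma}

\begin{proof}
Take a chain from $s$ to $s'$ with $\prod\kappa_i\le e^{\sigma s}$, and put $w_0=e^{(\lambda-\delta)s}$. Consider two children of the same type and with the same parent, at a short step. By (L2) and Proposition \ref{prop:res}, their minima differ
\begin{equation}\label{eq:dich}
\text{either by more than }2w,\quad\text{or by at most }e^{(\lambda-2\delta)t_i}\le w_0.
\end{equation}
Under the hypotheses of (2), only the first case occurs.

(1) We construct intervals $J=J_r\supset\dots\supset J_0$ such that $J_i$ lies in the ladder interval of a $t_i$-block and $|J_i|\ge|J_{i+1}|/\kappa_i$. All of them will have length at least $we^{-\sigma s}=e^{(\lambda-2\sigma)s}$, which exceeds $2dw_0$.

By (L1), $J_{i+1}$ is cut into pieces by the ladder intervals of the children, and each cut point is the minimum of a child. At a long step there are at most $\kappa_i$ pieces, and we take the longest. At a short step, \eqref{eq:dich} shows that the cut points coming from children of one type lie in an interval of length $w_0$. Removing these $d$ intervals from $J_{i+1}$ leaves at most $d+1$ intervals, none containing a cut point. One of them has length at least
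\[
\frac{|J_{i+1}|-dw_0}{d+1}\ge\frac{|J_{i+1}|}{2d+2},
\]
and we take it for $J_i$.

(2) Let $\ell$ be the left endpoint of $J$. Let $\cA_0$ be the set of blocks in question, and let $\cA_i$ be the set of $t_i$-blocks containing one of them. After the first member of $\cA_0$ the walk stays at or above $\ell-w$. So every member of $\cA_i$, except possibly the first, has its minimum in $[\ell-w,\ell+w]$. At a short step, \eqref{eq:dich} then allows a parent at most $d+1$ children in $\cA_i$. Thus $\#\cA_i\le\kappa_i\,\#\cA_{i+1}$ at every step, and $\#\cA_r\le1$.
\end{proof}

\section{Proof of Theorem \ref{thm:escape}}\label{sec:escape}

Put $\lambda=\lambda(f)$.

\subsection*{The upper bound}
The set $E(f)$ is covered by the sets
\[
E_k=\{x:S_nf(x)\ge1+\Var f\text{ for all }n\ge k\},\qquad k\ge1.
\]
Consider a tower of level $t$ and height $h$, and a point $x_0$ in its base. If floor $i$ meets $E_k$, then $S_jf(x_0)\ge S_if(x_0)+1$ for $i+k\le j\le h$. Among the floors that meet $E_k$ and lie in one residue class modulo $k$, the values $S_if(x_0)$ therefore increase by at least $1$ each time. These values are at most $e^{(\lambda+o(1))t}$ in absolute value. So $E_k$ is covered by $e^{(\lambda+o(1))t}$ intervals of length at most $Ce^{-t}$, and $\dim_HE(f)\le\lambda$.

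\subsection*{The lower bound}
Assume that $\lambda>0$. Take $v$ from Proposition \ref{prop:bv}, and use the notation of \S\ref{sec:structure}. Fix $0<\eta<\min(\delta,\lambda/5)$ and put $\sigma=\eta^2$. Choose levels $s_0<s_1<\cdots$ with $s_{k+1}/s_k\to1+\eta$. By discarding initial terms, we may assume that all asymptotic estimates below hold from $k=0$ on. Put
\[
\rho_k=\tfrac12e^{(\lambda-2\sigma)s_k}.
\]

Call a tower $W$ of level $s_k$ \emph{rising} if $|\Lambda(W)|\ge2\rho_k$. Rising towers exist at each of these levels. Indeed, $\sum_a|I_{t,a}|\,v(\gamma_{t,a})=\int v=0$ and the widths $|I_{t,a}|$ are comparable. So for some $a$ the value $v(\gamma_{t,a})$ is at least a fixed multiple of $\|v\|_t=e^{(\lambda+o(1))t}$, and $|\Lambda(W)|\ge y_h=v(\gamma_{t,a})$ for this tower.

In a rising tower $W$ of level $s_{k+1}$, call an $s_k$-block $B$ \emph{good} if
\[
|\Lambda(B)|\ge2\rho_k\qquad\text{and}\qquad m(B)\le m(W)+\rho_{k+1}/2.
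\]
A good block is a passage through a rising tower of level $s_k$, because $m^+(B)$ is at most the value of the walk at the end of $B$.

\begin{lemma}\label{lem:good}
Every rising tower of level $s_{k+1}$ has at least $e^{(\lambda-3\eta)(s_{k+1}-s_k)}$ good blocks.
\end{lemma}

\begin{proof}
By \eqref{eq:range}, the ladder interval of any $s_k$-block has length at most $D=e^{(\lambda+o(1))s_k}$. Inside $[m(W),m(W)+\rho_{k+1}/2)\subset\Lambda(W)$, place intervals of length $e^{(\lambda-\sigma)s_k}$ at mutual distances greater than $D$. There is room for $\rho_{k+1}e^{-(\lambda+o(1))s_k}$ of them. By Lemma \ref{lem:ladder}(1), each meets the ladder interval of a good block, and these blocks are distinct. The logarithm of their number is at least
\[
\lambda(s_{k+1}-s_k)-2\eta^2s_{k+1}-o(s_k)\ge(\lambda-3\eta)(s_{k+1}-s_k).\qedhere
\]
\end{proof}

Start from a rising tower of level $s_K$. Choose a good $s_{K-1}$-block in it, then a good $s_{K-2}$-block in that one, and so on down to level $s_0$. In the last block choose the first time at which its minimum is attained. This time is not the right end of the block, because the corresponding tower is rising. So the choices select a floor of level $s_K$. Let $F_K$ be the union of all floors that can be selected. Then $F_{K+1}\subset F_K$, and $F_K$ contains at least $e^{(\lambda-3\eta)(s_K-s_0)}$ floors.

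For $x\in F_K$ and $k\le K$, let $n_k(x)\le Ce^{s_k}$ be the time at which the orbit of $x$ completes its current passage of level $s_k$.

\begin{lemma}\label{lem:rise}
Let $K\ge1$ and $x\in F_K$. Then $n_K(x)\ge e^{(1-\eta)s_K}$, and
\[
S_nv(x)\ge n^{\lambda-3\eta}\qquad\text{for }n_0(x)\le n\le n_K(x).
\]
\end{lemma}

\begin{proof}
At the floor containing $x$, the walk of its tower of level $s_k$ is at most $\rho_k$ above its minimum. For $k=0$ this height is zero. The inductive step follows from the definition of a good block, since $\rho_k+\rho_{k+1}/2\le\rho_{k+1}$.

Let $B$ be the good $s_k$-block containing $x$ in its tower of level $s_{k+1}$. For $n_k(x)\le n\le n_{k+1}(x)$ we get
\[
S_nv(x)\ge m^+(B)-m(B)-\rho_k\ge\rho_k\ge(Ce^{s_{k+1}})^{\lambda-3\eta}\ge n^{\lambda-3\eta}.
\]
Likewise $S_{n_K(x)}v(x)\ge\rho_K$, because the tower of level $s_K$ is rising. Since $\|S_nv\|_\infty\le n^{\lambda+o(1)}$ and $2\eta^2/\lambda<\eta$, this gives the bound on $n_K(x)$.
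\end{proof}

For each $K$ fix one rising tower of level $s_K$. Make the successive choices of good blocks uniformly at random, and then choose a uniform point in the selected floor. Call the resulting probability measure $\nu_K$. For $k\le K$, a floor of level $s_k$ determines the type of the chosen $s_k$-block and all choices made inside it. By Lemma \ref{lem:good}, such a floor has $\nu_K$-measure at most $e^{-(\lambda-3\eta)(s_k-s_0)}$.

An interval of length $\ell\in(e^{-s_{k+1}},e^{-s_k}]$ meets at most $C+2$ floors of level $s_k$. So any weak limit $\nu$ of the $\nu_K$ gives each interval of length $\ell$ a mass
\[
O\bigl(\ell^{(\lambda-3\eta)/(1+2\eta)}\bigr).
\]
In particular $\nu$ has no atoms. It is carried by $\bigcap_K\overline{F_K}$, which differs from $F=\bigcap_KF_K$ by a countable set. The mass distribution principle \cite[\S4.1]{Fa} gives $\dim_HF\ge(\lambda-3\eta)/(1+2\eta)$.

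By Lemma \ref{lem:rise} and Proposition \ref{prop:bv}, $n^{-\beta}S_nf\to+\infty$ on $F$ whenever $\beta<\lambda-3\eta$. Letting $\eta\to0$ proves the first two assertions of the theorem.

Finally, let $x\in E(f)$, and let $i\ge0$ be the last time at which $S_if(x)$ is minimal. Then $T^ix\in H^*(f)$. So $E(f)\subset\bigcup_{i\ge0}T^{-i}H^*(f)$, and $\dim_HH^*(f)\ge\lambda$. \qed

\section{Proof of Theorem \ref{thm:strict}}

Only the upper bound remains. We apply \S\ref{sec:structure} to $v=f$, where now $\lambda=\lambda(f)\ge0$. Fix a small $\epsilon>0$ and a tower $W$ of large level $t$. Let $s$ be the least level with $s\ge\epsilon t$.

If floor $i$ of $W$ meets $H^*(f)$, then $y_j>y_i$ for all later times $j$. The $s$-block containing that floor therefore has a nonempty ladder interval. Each $s$-block has at most $Ce^s=e^{(\epsilon+o(1))t}$ floors. We will show that
\begin{equation}\label{eq:count}
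\#\{s\text{-blocks }B:\Lambda(B)\ne\emptyset\}\le e^{(\lambda+2\epsilon+o(1))t}.
\end{equation}
Then $H^*(f)$ is covered by $e^{(\lambda+3\epsilon+o(1))t}$ floors of level $t$, and the theorem follows on letting $\epsilon\to0$.

Take a chain $s=t_0<\dots<t_r=t$ with $\prod\kappa_i\le e^{\epsilon t}$. A block counted in \eqref{eq:count} has a line of ancestors $B_0\subset\dots\subset B_r=W$, whose ladder intervals are nonempty and nested. Let $j$ be the least index with $|\Lambda(B_j)|\ge e^{-\epsilon t}$, or $j=r$ if there is none. By (L1) and \eqref{eq:range}, there are at most $e^{(\lambda+\epsilon+o(1))t}$ possibilities for the pair $(j,B_j)$. It remains to count the ways of descending from $B_j$.

Consider a short step from $B_{i+1}$ to $B_i$ with $i+1<j$. Call it \emph{exceptional} if $B_{i+1}$ has a later child $B'$, of the same type as $B_i$, with $\Lambda(B')\ne\emptyset$. In that case
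\[
0<|\Lambda(B_i)|\le m(B')-m(B_i)\le|\Lambda(B_{i+1})|<e^{-\epsilon t}.
\]
By (L2) and Proposition \ref{prop:res}, $m(B')-m(B_i)=e^{\chi t_i+o(t)}$ for one of the exponents $\chi$. The error is uniform, since $t_i\ge\epsilon t$. The last inequality above forces $\chi<0$.

Suppose that two exceptional steps $i'<i$ in one line of ancestors have the same $\chi$. Then
\[
e^{\chi t_{i'}+o(t)}\le|\Lambda(B_{i'+1})|\le|\Lambda(B_i)|\le e^{\chi t_i+o(t)}.
\]
As $\chi<0$, this gives $t_i-t_{i'}=o(t)$. So the exceptional steps of any one line lie in at most $d$ windows of levels, each of length $o(t)$.

There are $t^{O(1)}$ choices for these windows. Once they are fixed, we count the choices of a child at each step.
\begin{itemize}
\item A long step offers at most $\kappa_i$ choices.
\item A short step which is the first of the descent, or lies in a window, offers at most $Ce^L$ choices. There are $o(t)$ such steps.
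\item Any other short step offers at most $d\le\kappa_i$ choices, since the child must be the last one of its type with a nonempty ladder interval.
\end{itemize}
Hence there are at most $e^{(\epsilon+o(1))t}$ descents from $B_j$. This proves \eqref{eq:count}. \qed

\section{Proof of Theorem \ref{thm:heavy}}

Take $v\in H^1(Y,\R)$ from Proposition \ref{prop:bv}. Fix $0<\beta<\lambda$ and $A>0$, and put
\[
D(A,N)=\{x:S_nv(x)\ge-An^\beta\text{ for }1\le n\le N\}.
\]
Choose $\eta$, $\sigma=\eta^2$ and the levels $s_k$ as in \S\ref{sec:escape}. Take $\eta$ so small that $\beta(1+2\eta)<\lambda-\sigma$. With $s_0$ large enough, we then have
\[
A(Ce^{s_{k+1}})^\beta\le w_k:=e^{(\lambda-\sigma)s_k}\qquad\text{for all }k.
\]

\begin{lemma}\label{lem:cover}
If $N\ge Ce^{s_K}$, then $D(A,N)$ meets $O(e^{(\lambda+3\eta)s_K})$ floors of level $s_K$.
\end{lemma}

\begin{proof}
Let $x\in D(A,N)$ and $k<K$. Let $W$ be the tower of level $s_{k+1}$ containing $x$, and let $B$ be the $s_k$-block of $W$ containing $x$. Until the end of $W$, the sums of $x$ stay at or above $-w_k$. Therefore $m^+(B)\ge m(B)-w_k$.

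By \eqref{eq:range}, the range of the walk of $W$ is covered by $e^{(\lambda+o(1))s_{k+1}}/w_k$ intervals of length $w_k$. Apply Lemma \ref{lem:ladder}(2) to each of them. For a given $W$, the logarithm of the number of possible blocks $B$ is at most
\[
\lambda(s_{k+1}-s_k)+2\eta^2s_k+o(s_k)\le(\lambda+3\eta)(s_{k+1}-s_k).
\]
A floor of level $s_K$ is determined by the type of its tower, these $K$ choices of blocks, and one of $O(1)$ positions in a tower of level $s_0$.
\end{proof}

The floors of level $s_K$ have length at most $Ce^{-s_K}$, and $s_{K+1}/s_K\to1+\eta$. Letting $\eta\to0$, we conclude that $\bigcap_ND(A,N)$ has upper box dimension at most $\lambda$, and that
\begin{equation}\label{eq:meas}
|D(A,N)|\le N^{\lambda-1+o(1)}.
\end{equation}

Since $\|S_n(f-v)\|_\infty\le n^{o(1)}$, the set $H(f)$ lies in $\bigcap_ND(A,N)$ for a suitable $A$. Similarly, the set where $\inf_n n^{-\beta}S_nf>-\infty$ lies in the union of these intersections over $A\in\mathbb N$, and it contains the corresponding set for $\beta=0$. All these sets contain $H^*(f)$, which has Hausdorff dimension at least $\lambda$ by Theorem \ref{thm:escape}. This proves the statements about dimension.

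Let $p_N$ be the measure in the last statement of the theorem. Its upper bound follows from \eqref{eq:meas}. For the lower bound we use the sets $F_K$ of \S\ref{sec:escape}. By Lemma \ref{lem:rise} there is $n_*$, independent of $K$, such that
\[
S_nf(x)>0\qquad\text{for }x\in F_K\text{ and }n_*\le n\le e^{(1-\eta)s_K}.
\]
The minimum of $S_nf(x)$ over $0\le n\le e^{(1-\eta)s_K}$ is therefore attained at some $i<n_*$. The sums of $T^ix$ are then nonnegative up to time $e^{(1-\eta)s_K}-n_*$. Given a large $N$, take the least $K$ for which this time is at least $N$. Since $T$ preserves Lebesgue measure,
\[
n_*p_N\ge|F_K|\ge C^{-1}e^{-s_K}e^{(\lambda-3\eta)(s_K-s_0)}\ge N^{\lambda-1-O(\eta)}.
\]
Letting $\eta\to0$ completes the proof. \qed

\section{Examples}

Bainbridge \cite{Ba} proved that $\lambda_2=1/3$ for every ergodic $\SL$-invariant probability measure on $\mathcal H(2)$. In this stratum $d=4$, and the exponents are $\pm1$ and $\pm1/3$. By Proposition \ref{prop:bv}, a step function of mean zero has either $\lambda(f)=1/3$ or $\chi(f)<0$.

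\begin{example}
Let $T$ be almost any exchange of four subintervals of $[0,1)$ in reverse order, and let $J$ be one of the four. Consider the points for which, for every $n$, at least $n|J|$ of the first $n$ points of the orbit lie in $J$. They form a set of Hausdorff and box dimension $1/3$. The points that meet this requirement for all $n\le N$ have measure $N^{-2/3+o(1)}$.
\end{example}

\begin{proof}
Put $f=\mathbf 1_J-|J|$. If $\chi(f)<0$, then $f$ has bounded sums, so $f=\psi\circ T-\psi$ with $\psi$ measurable. Then $e^{2\pi i\psi}$ is an eigenfunction with eigenvalue $e^{-2\pi i|J|}\ne1$. This contradicts the weak mixing of almost every such $T$ \cite{AF}. Hence $\lambda(f)=1/3$, and Theorem \ref{thm:heavy} applies.
\end{proof}

\begin{example}
The regular octagon with opposite sides identified lies in $\mathcal H(2)$. Its absolute periods are proportional to $1,\zeta,\zeta^2,\zeta^3$ with $\zeta=e^{i\pi/4}$, so (Q) holds. In almost every direction, therefore, every mean-zero function of bounded variation on an admissible segment either has sums of size $n^{o(1)}$, or has a heavy set of dimension exactly $1/3$.
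\end{example}

\begin{example}
Let $\widetilde X$ be a $\Z$-cover of any translation surface $X$ of genus at least two, possibly branched over finitely many points. The displacement of a trajectory in the cover is $S_nf+O(1)$, for an integer-valued function $f$ with finitely many jumps. Assume that the cover has no drift, so that $f$ has mean zero in every direction. Then, in almost every direction, almost every trajectory is recurrent \cite{At}.

In almost every direction for which $\lambda(f)>0$, the points whose forward trajectory eventually leaves every compact set form a set of Hausdorff dimension $1+\lambda(f)$. For every unbranched connected cover without drift of a surface in $\mathcal H(2)$, this dimension is $4/3$ in almost every direction.
\end{example}

\begin{proof}
The increments of $S_nf$ are bounded, so a nonsingular trajectory leaves every compact set exactly when it projects to one through $E(f)\cup E(-f)$. Locally, the union of these trajectories is the product of a piece of that set with an interval. Theorem \ref{thm:escape} and the product formula \cite[\S7.1]{Fa} give the dimension $1+\lambda(f)$. For an unbranched connected cover, $f$ is a nonzero integer class. Thus $\|f\|_t\ge1$ for all $t$, and $\chi(f)\ge0$. In $\mathcal H(2)$ this forces $\lambda(f)=1/3$.
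\end{proof}

\end{document}
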